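# Hecke eigenvalues of square-integrable representations by truncation along the theta divisor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Kazhdan proved that, for a square-integrable representation $\pi$ of a split semisimple $p$-adic group $G$, the map $f\mapsto\pi(f)$ extends uniquely to the Schwartz half-densities on the stack of $G$-bundles on $\mathbb P^1$ framed at $0$ and $\infty$. For $\mathrm{PGL}_N$ they expressed a resulting Hecke eigenvalue through the character of $\pi$. We give a short proof of both statements, including the exact constant. The extension is an improper integral, truncated along the theta divisor. One geometric series proves both its convergence and its uniqueness, and Schur orthogonality evaluates it.

## 1. The theorem, and what is new

Let $F$ be a non-archimedean local field of any characteristic, with integers $\mathcal O_F$, uniformizer $\varpi$ and residue field of order $q$. We normalize $\operatorname{vol}(\mathcal O_F)=1$. When speaking of functions and representations, we write a variety or group for its set of $F$-points.

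Let $G$ be a split connected semisimple group over $F$. Let $\mathcal B$ be the stack of $G$-bundles on $\mathbb P^1$ with trivializations $\phi_0,\phi_\infty$ of the fibres at $0,\infty$. The trivial bundles form an open substack, identified with $G$ by $g=\phi_\infty\phi_0^{-1}$.

Let $\mathcal V=\mathcal S_{1/2}(\mathcal B)$ be the space of Schwartz half-densities; its definition is recalled in §2. Fix a Haar measure $dg$. Then $f\mapsto f\,|dg|^{1/2}$ gives a $G\times G$-map $\mathcal S(G)\to\mathcal V$. The Hecke operators $h_D$, normalized by the differential $dt/t$, act on $\mathcal V$ and commute with $G\times G$.

**Theorem** (Braverman–Kazhdan [BK2, Theorems 1.12 and 5.5]). *Let $(\pi,V)$ be an irreducible square-integrable representation of $G$.*

**(1)** *The restriction map*
$$\operatorname{Hom}_{G\times G}(\mathcal V,\operatorname{End}V)\longrightarrow \operatorname{Hom}_{G\times G}(\mathcal S(G),\operatorname{End}V)$$
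*is an isomorphism of one-dimensional spaces. Thus $f\mapsto\pi(f)$ has a unique equivariant extension $\Phi$, and $\Phi\circ h_D=\eta_D(\pi)\Phi$ for a scalar $\eta_D(\pi)$.*

**(2)** *Let $G=\mathrm{PGL}_N$. Let $E=F(y)$ be a separable field extension of degree $N$, let $y_1,\dots,y_N$ be the conjugates of $y\in E^*$, and let $D=\sum_i\omega_1y_i$. View $y$ as an elliptic element of $G$. Then*
$$\eta_D(\pi)=c(y,dg)\,\frac{\chi_\pi(y)}{d_\pi(dg)},\qquad 
c(y,dg)=\frac{|\mathcal D(y)|^{1/2}}{dg(G(\mathcal O_F))}\cdot\frac{\prod_{j=1}^N(1-q^{-j})}{e\,\delta_E^{1/2}\,(1-q_E^{-1})}.$$

Here $\chi_\pi$ is the character, $d_\pi(dg)$ is the formal degree, and $\mathcal D(y)=\prod_{i\ne j}(1-y_i/y_j)$. The field $E$ has ramification index $e$ and residue field of order $q_E$, and $\delta_E=|\operatorname{disc}(\mathcal O_E/\mathcal O_F)|$.

### The known proof

The finite-field analogue is in [BK1]. Over a local field, the only earlier proof I know is that of [BK2].

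For (1), that proof describes the strata of $\mathcal B$ as gerbes and identifies the graded pieces of $\mathcal V$ with parabolically induced representations. It then uses Bernstein's second adjointness and Casselman's criterion to show that certain Ext groups vanish.

This gives no formula for $\Phi$. So for (2) the extension is constructed a second time, on the image of the Hecke correspondence. The second construction uses the Harish-Chandra Schwartz space, absolute convergence of orbital integrals on that space, and smooth descent of locally integrable distributions. The two extensions are then compared, and the orbital-integral formula for $\chi_\pi$ is quoted.

### What is new

We construct $\Phi$ once, by an explicit formula valid for every $G$. If $\theta$ is the equation of the complement of $G$ in $\mathcal B$, then
$$\Phi(s)=\lim_{\varepsilon\to0}\pi\big(\mathbf 1_{|\theta|\ge\varepsilon}\,s\big).$$
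The precise statement is Corollary 3. A single vanishing of coinvariants, Lemma 2, gives both convergence and uniqueness. Part (2) follows by substituting $s=h_Df$.

The proof uses no gerbes, parabolic induction, second adjointness or Ext groups. It also needs no Harish-Chandra Schwartz space, convergence theorem for orbital integrals, or descent of distributions. We do not reprove the auxiliary Ext-vanishing theorem of [BK2], since it is no longer needed.

Several ideas are borrowed.

- The use of the element $\lambda(\varpi)$, the determinant count in Lemma 2, and the calculation in §4.3 are condensed from [BK2].
- Lemma 1 is the easy half of Casselman's criterion.
- Regularizing by powers of a semi-invariant function goes back to Tate, Gelfand and Bernstein; see [HS]. Coinvariants depending on a parameter are studied for rank two bundles in [BKP].
- The averaging in §4.4 is the usual route to Harish-Chandra's character formula; compare [RS].

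### Results quoted

Besides admissibility and Schur orthogonality, we use three classical facts. The proof in [BK2] also rests on them.

**(A) Grothendieck–Harder** (see [BČS, Theorem 1.3.1]). A $G$-bundle on $\mathbb P^1_F$ that is trivial at a rational point is isomorphic to the bundle $\mathcal E_\lambda$ induced from $\mathcal O(1)$ by a dominant cocharacter $\lambda$.

**(B) Frobenius reciprocity** [BZ, Proposition 2.29]. Let $\Gamma$ be a reductive group, $A$ a smooth closed subgroup, and $\mathcal F$ an equivariant sheaf on $\Gamma(F)/A(F)$ with fibre $\mathcal F_x$ at the base point. Then the coinvariants of its compactly supported sections are
$$\mathcal S(\Gamma(F)/A(F),\mathcal F)_\Gamma\cong\big(\mathcal F_x\otimes|\det\operatorname{Ad}_{\operatorname{Lie}A}|^{-1}\big)_A .$$

**(C) The character at a regular element** ([HC]; see also [RS]). Let $y$ be regular semisimple, and let $J\subset G(\mathcal O_F)$ be an open subgroup with probability measure $dj$. Then $\int_J\pi(jyj^{-1})\,dj$ is a finite-rank operator, lying in $V\otimes\tilde V$, and its trace is $\chi_\pi(y)$. Here $\tilde V$ is the contragredient. This holds in every characteristic.

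## 2. A chart

The stack $\operatorname{Bun}_G(\mathbb P^1)$ is an increasing union of open substacks $\mathcal U$ of finite type containing the trivial bundle. Each is a quotient $[X_0/\mathrm{GL}_m]$ of a smooth variety. Let $\mathcal B_{\mathcal U}\subset\mathcal B$ be the preimage of $\mathcal U$. By definition $\mathcal V=\varinjlim\mathcal S_{1/2}(\mathcal B_{\mathcal U})$, so it suffices to prove (1) for each $\mathcal B_{\mathcal U}$.

For a $G$-bundle $\mathcal E$, the vector bundle $\operatorname{ad}\mathcal E(-1)$ has Euler characteristic zero. In families, its cohomology is therefore computed locally by a map between two vector bundles of equal rank. The determinant of this map is the usual *theta section* $\theta$ of the line bundle
$$\Theta=\det R\Gamma(\mathbb P^1,\operatorname{ad}\mathcal E(-1))^{-1}.$$
It is nonzero exactly where the cohomology vanishes.

If $\mathfrak g=\bigoplus\mathfrak g_n$ is the grading defined by $\lambda$, then
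$$\operatorname{ad}\mathcal E_\lambda=\bigoplus_n\mathfrak g_n\otimes\mathcal O(n).$$
Hence $\theta(\mathcal E_\lambda)\neq0$ if and only if $\lambda=0$. Also, $\mathcal U$ contains only finitely many $\mathcal E_\lambda$, because $h^0(\operatorname{ad}\mathcal E)$ is bounded on $\mathcal U$.

Let $X\to X_0$ parametrize the trivializations $\phi_\infty,\phi_0$ together with a trivialization $\Theta\xrightarrow{\sim}\mathcal O$. Put
$$L=\mathbb G_m\times \mathrm{GL}_m,\qquad \Gamma=G\times G\times L.$$
Then $X$ is a smooth variety, $[X/\Gamma]=\mathcal U$ and $[X/L]=\mathcal B_{\mathcal U}$. On $X$ the section $\theta$ is a function, and
$$\operatorname{val}\theta(\gamma x)=\nu(\gamma)+\operatorname{val}\theta(x),$$
where $\nu(\gamma)$ is the valuation of the $\mathbb G_m$-component of $\gamma\in\Gamma$.

Put $X^\circ=\{\theta\ne0\}$. After choosing a Haar measure on $L$, the definition of Schwartz spaces on stacks reads
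$$\mathcal S_{1/2}(\mathcal B_{\mathcal U})=\mathcal S_{1/2}(X)_L,\qquad \mathcal S(G)=\mathcal S_{1/2}(X^\circ)_L .$$
Here $\mathcal S_{1/2}$ of a variety is its space of locally constant, compactly supported half-densities. The extra factor $\mathbb G_m$ does not change these coinvariants, as one sees by integrating along its orbits.

Set
$$W=\tilde V\otimes V,\qquad S=\mathcal S_{1/2}(X)\otimes W,\qquad S^\circ=\mathcal S_{1/2}(X^\circ)\otimes W,$$
with $\Gamma$ acting on $W$ through $G\times G$. By admissibility, an equivariant map $\Phi:\mathcal S_{1/2}(\mathcal B_{\mathcal U})\to\operatorname{End}V$ is the same thing as a $\Gamma$-invariant functional on $S$, namely
$$s\otimes\tilde v\otimes v\longmapsto\langle\tilde v,\Phi(s)v\rangle .$$
The same holds for $\mathcal S(G)$ and $S^\circ$. By (B) and Schur's lemma, $\operatorname{Hom}_{G\times G}(\mathcal S(G),\operatorname{End}V)$ is spanned by $f\mapsto\pi(f)$. Let $\ell$ be the corresponding functional on $S^\circ$.

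Part (1) thus says that **$\ell$ extends uniquely to a $\Gamma$-invariant functional on $S$.**

## 3. Proof of (1)

For a dominant $\lambda\ne0$, put
$$a=\lambda(\varpi),\qquad d_n=\dim\mathfrak g_n,\qquad \Delta=q^{\sum_{n>0}nd_n}.$$
Let $M$ be the centralizer of $\lambda$. Let $U$ and $\bar U$ be generated by the root groups $U_\alpha$ with $\langle\alpha,\lambda\rangle>0$ and $\langle\alpha,\lambda\rangle<0$, respectively.

**Lemma 1.** *Each of $V_U$ and $\tilde V_U$ is an increasing union of finite-dimensional $a$-stable subspaces on which $\Delta^{1/2}a$ has spectral radius less than $1$.*

*Proof.* Let $J=(J\cap U)(J\cap M\bar U)$ be a principal congruence subgroup, let $e_J$ denote averaging over $J$, and let $v\in V^J$. For $k\ge0$ the vector $a^kv$ is fixed by $J\cap M\bar U$. Therefore $e_Ja^kv=e_{J\cap U}\,a^kv$ has the same image in $V_U$ as $a^kv$. In particular, the finite-dimensional image of $V^J$ in $V_U$ is $a$-stable.

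The function $g\mapsto e_Jgv\in V^J$ is square-integrable. It is constant on each of the disjoint sets $Ja^kJ$, whose volumes are $\Delta^k\operatorname{vol}(J)$. Hence $\Delta^{k/2}e_Ja^kv\to0$, and so the powers of $\Delta^{1/2}a$ tend to zero on the image of $V^J$. The same argument applies to $\tilde V$. ∎

Let $R\subset\mathbb C((u))$ be the ring of Laurent series $\sum c_nu^n$ with $\sum|c_n|<\infty$. Let $\gamma\in\Gamma$ act on $R$ as multiplication by $u^{-\nu(\gamma)}$.

**Lemma 2.** *A $\Gamma$-invariant linear map from $S\otimes R$ to a vector space is zero if it vanishes on $S^\circ\otimes R$.*

*Proof.* The quotient $(S/S^\circ)\otimes R$ is the space of compactly supported sections of $|\omega_X|^{1/2}\otimes W\otimes R$ over $X\setminus X^\circ$. We must show that its coinvariants vanish.

By (A), $X\setminus X^\circ$ consists of finitely many $\Gamma$-orbits, one for each nontrivial $\mathcal E_\lambda$ in $\mathcal U$. The space of sections is filtered by the spaces of sections over these orbits [BZ, §1]. Since taking coinvariants is right exact, we may treat one orbit at a time.

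In the orbit over $\mathcal E_\lambda$, choose a point $x$ whose $\phi_0,\phi_\infty$ come from trivializations of the fibres of $\mathcal O(1)$. Its stabilizer is $A=\operatorname{Aut}\mathcal E_\lambda$. This maps to $G\times G$ by evaluation at $\infty$ and $0$, and to $\mathbb G_m$ by its action on $\Theta$. Write $H^i=H^i(\mathbb P^1,\operatorname{ad}\mathcal E_\lambda)$.

The group $A$ contains $M$. For each root $\alpha$ with $n=\langle\alpha,\lambda\rangle>0$, it also contains the vector group $A_\alpha=H^0(\mathbb P^1,\mathcal O(n))$ of sections of the twisted root group. These subgroups account for all of $\operatorname{Lie}A=H^0$, so $A$ is smooth. Since $[X/\Gamma]$ is open in $\operatorname{Bun}_G$, there is an exact sequence of $A$-modules
$$0\to H^0\to\operatorname{Lie}\Gamma\to T_xX\to H^1\to0 .$$
The determinant of $\operatorname{Lie}\Gamma$ is trivial. So by (B), the coinvariants for our orbit are $(\sigma\otimes W\otimes R)_A$, where $\sigma$ is the character
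$$\sigma=|\det T_xX|^{-1/2}\,|\det H^0|^{-1}=|\det(H^0\oplus H^1)|^{-1/2}.$$

The vector groups $A_\alpha$ act trivially on $\sigma\otimes R$. For $n>0$, a section of $\mathcal O(n)$ can take arbitrary values at $\infty$ and $0$, so $A_\alpha$ maps onto $U_\alpha\times U_\alpha$. Our coinvariants are therefore a quotient of
$$\sigma\otimes\tilde V_U\otimes V_U\otimes R. \tag{3.1}$$

Now consider $a\in M\subset A$. It acts on $\mathfrak g_n\otimes\mathcal O(n)$ by $\varpi^n$. The bundle $\mathcal O(n)$ has $h^0+h^1=|n+1|$, the bundle $\mathcal O(n-1)$ has $h^0-h^1=n$, and $d_{-n}=d_n$. Hence
$$\sigma(a)=q^{\frac12\sum_n n|n+1|d_n}=\Delta,\qquad b:=-\nu(a)=\sum_n n^2d_n>0 .$$
Thus $a$ acts on (3.1) as $\tau u^b$, where $\tau=\Delta^{1/2}a\otimes\Delta^{1/2}a$.

By Lemma 1, each $w\in\tilde V_U\otimes V_U$ lies in a finite-dimensional $\tau$-stable subspace $W'$ on which $\tau$ has spectral radius less than $1$. So the geometric series $\sum_{k\ge0}\tau^kw\,u^{bk}$ lies in $W'\otimes R$, and $1-a$ sends it to $w$. Since $1-a$ is $R$-linear, it is surjective on (3.1). The coinvariants therefore vanish. ∎

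**Uniqueness.** Let $\ell'$ be an invariant functional on $S$ that vanishes on $S^\circ$. Lemma 2, applied to the map $s\otimes r\mapsto r(1)\,\ell'(s)$, gives $\ell'=0$.

**Existence.** For $s\in S$ put $s_n=\mathbf 1_{\operatorname{val}\theta=n}\,s$. Then $s_n\in S^\circ$, and $s_n=0$ for $n\ll0$. Form the formal series
$$\zeta(s)=\sum_n\ell(s_n)\,u^n\in\mathbb C((u)).$$
Since $\ell$ is invariant, $\zeta(\gamma s)=u^{\nu(\gamma)}\zeta(s)$. Hence the map
$$S\otimes R\to\mathbb C((u))/R,\qquad s\otimes r\mapsto r\,\zeta(s)\bmod R,$$
is $\Gamma$-invariant. It vanishes on $S^\circ\otimes R$, because $\zeta(s)$ is a finite sum for $s\in S^\circ$. By Lemma 2 it is zero. So $\zeta(s)\in R$ for every $s\in S$, and we may set $u=1$. The absolutely convergent series
$$s\longmapsto\sum_n\ell(s_n) \tag{3.2}$$
is a $\Gamma$-invariant extension of $\ell$. This proves (1). ∎

Formula (3.2) can be read in any smooth chart. Below, limits of operators are taken matrix coefficient by matrix coefficient.

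**Corollary 3.** *Let $p:Z\to\mathcal B$ be a smooth morphism from a variety, and let $\|\cdot\|$ be a locally constant norm on $p^*\Theta$ over $Z(F)$. For every $\varphi\in\mathcal S(Z,|p^*\omega_{\mathcal B}|^{1/2}\otimes|\omega_p|)$,*
$$\Phi(p_!\varphi)=\lim_{\varepsilon\to0}\pi\big(p_!(\mathbf 1_{\|\theta\|\ge\varepsilon}\,\varphi)\big),$$
*where $p_!$ is integration along the fibres.*

*Proof.* Choose $\mathcal U$ with $p(Z)\subset\mathcal B_{\mathcal U}$. Then $\tilde Z=Z\times_{\mathcal B}X$ is an $L$-torsor over $Z$, locally trivial by Hilbert 90, and it has a smooth map $\tilde p$ to $X$. Choose $\psi\in\mathcal S(\tilde Z)$ with integral $1$ on each fibre over $\operatorname{supp}\varphi$. By definition, $p_!\varphi$ is the class of $\tilde p_!(\psi\varphi)\in\mathcal S_{1/2}(X)$. The same holds for the truncations of $\varphi$.

On $\tilde Z$ we have $\|\theta\|=\kappa\,|\theta|$, with $\kappa$ positive and locally constant. Split $\psi$ into finitely many summands, with $\kappa$ constant on the support of each. For each summand, truncation by $\|\theta\|\geq\varepsilon$ commutes with $\tilde p_!$ and produces a partial sum of (3.2). Now let $\varepsilon\to0$. ∎

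## 4. Proof of (2)

Let $G=\mathrm{PGL}_N$. We regard $D$ as the closed point $t=y$ of $\mathbb P^1$, with residue field $E$.

### 4.1. The definition of $h_D$

The Hecke correspondence classifies, up to projectivization, inclusions $\iota:\mathcal E_1\hookrightarrow\mathcal E_2$ of framed rank $N$ bundles whose cokernel is an $E$-line $Q$ at $D$. Let $Z$ be the part where $\mathcal E_1$ is trivial. The projection $p_1:Z\to G$ is smooth and proper, and $p_2:Z\to\mathcal B$ is smooth.

Let $\Lambda$ and $I$ be the kernel and image of $\iota$ on the fibres at $D$. A point in a fibre of $p_1$ is determined by the line $\Lambda$, and a point in a fibre of $p_2$ by the hyperplane $I$. So the relative tangent spaces are
$$T_{p_1}=\operatorname{Hom}_E(\Lambda,I),\qquad T_{p_2}=\operatorname{Hom}_E(I,Q).$$
The derivative $t\,d\iota/dt$ identifies $\Lambda$ with $Q$. Composition followed by $\operatorname{Tr}_{E/F}$ is then a perfect pairing $\beta:T_{p_1}\times T_{p_2}\to F$. Its determinant identifies $\omega_{p_1}^{-1}$ with $\omega_{p_2}$. Since $p_1^*\omega_{\mathcal B}\otimes\omega_{p_1}=\omega_Z=p_2^*\omega_{\mathcal B}\otimes\omega_{p_2}$, we obtain
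$$|p_1^*\omega_{\mathcal B}|^{1/2}\cong|p_2^*\omega_{\mathcal B}|^{1/2}\otimes|\omega_{p_2}|. \tag{4.1}$$
For $f\in\mathcal S(G)$, the Hecke operator is $h_Df=p_{2!}\,p_1^*f$.

This is the construction of [EFK, Theorem 1.1], in the explicit form of [K, §6.2], with the conventions and normalization of [BK2, §§5–6].

### 4.2. The locus where both bundles are trivial

Take $\mathcal E_1=\mathcal O^N$ and $\phi_\infty=1$. Then $Z=G\times Y$, where $Y=\operatorname{Res}_{E/F}\mathbb P^{N-1}$ parametrizes the lines $\Lambda=Ew\subset E^N$.

Fix an $F$-basis of $E$. Regard the column $w=(w_i)\in E^N$ as the $N\times N$ matrix over $F$ whose rows are the coordinates of the $w_i$. Scalar multiplication by $E$ becomes right multiplication through an embedding $E\subset M_N(F)$. Let $T\subset G$ be the corresponding torus; its group of points $E^*/F^*$ is compact.

Since $\deg\mathcal E_2=N$, the projectivization of $\mathcal E_2$ is trivial exactly when $\mathcal E_2\cong\mathcal O(1)^N$, that is, when $H^0(\mathcal E_2(-2))=0$. This space is the kernel of the connecting map $Q\to H^1(\mathcal O(-2))^N=F^N$. By the residue description of $H^1(\mathcal O(-2))$, under a suitable identification $Q\cong E$ this map is $z\mapsto(\operatorname{Tr}_{E/F}zw_i)_i$. Therefore
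$$\theta(w)\ne0\iff\det w\ne0. \tag{4.2}$$
The same argument applies after any extension of $F$.

If $\det w\neq0$, we can identify $\mathcal E_2$ with $\mathcal O(1)^N$ so that $\iota=t-x$ for a constant matrix $x$. The condition that $\iota$ kills $w$ at $D$ reads $xw=wy$. Also $\iota(\infty)=1$ and $\iota(0)=-x$. Hence
$$p_2^{-1}(G)=G\times G/T,\qquad p_1(g,wT)=g,\qquad p_2(g,wT)=xg,\quad x=wyw^{-1}. \tag{4.3}$$

### 4.3. The measure on $G/T$

On the locus (4.3), both relative tangent spaces project isomorphically onto the tangent space of $G/T$. For a top form $\omega$ on $G/T$ we have $p_1^*dg\wedge\omega=p_2^*dg\wedge\omega$, because $dg$ is left invariant. Thus (4.1) sends $|p_1^*dg|^{1/2}$ to $|p_2^*dg|^{1/2}\otimes\mu$, where $\mu=|\det\beta|^{1/2}$ is the density on $G/T$ defined by the bilinear form $\beta$.

Tangent vectors at $x$ are the infinitesimal conjugations by matrices $\xi$ orthogonal to $F[x]$ for the trace form. Over a splitting field we may take $x=\operatorname{diag}(y_1,\dots,y_N)$, so that $\xi$ has zero diagonal.

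At $t=y_j$, the line $\Lambda$ is the $j$-th coordinate axis and $I$ is the sum of the other axes. There $\iota=y_j-x$ and $t\,d\iota/dt=y_j$. The vector $\xi$ gives the elements $(y_j-x)\xi\in\operatorname{Hom}(\Lambda,I)$ and $\xi\in\operatorname{Hom}(I,Q)$. Hence
$$\beta(\xi,\xi')=\sum_{i\ne j}\xi'_{ji}\,\frac{y_j-y_i}{y_j}\,\xi_{ij}=\operatorname{tr}\big(\xi'\,(1-\operatorname{Ad}x)\xi\big).$$
It follows that $\mu=|\mathcal D(y)|^{1/2}\mu_0$, where $\mu_0$ is the invariant density defined by the trace form.

Since $M_N(F)=E\oplus E^\perp$, the density $\mu_0$ is the quotient of the Haar measures that the trace form defines on $\mathrm{GL}_N(F)$ and on $E^*$. For these measures,
$$\operatorname{vol}\mathrm{GL}_N(\mathcal O_F)=\prod_{j=1}^N(1-q^{-j}),\qquad \operatorname{vol}\mathcal O_E^*=\delta_E^{1/2}(1-q_E^{-1}).$$
Divide both measures by the measure on $F^*$ with $\operatorname{vol}\mathcal O_F^*=1$. Then $G(\mathcal O_F)$ has the first of these volumes. The group $T$ has $e$ times the second, since $[E^*:F^*\mathcal O_E^*]=e$. Therefore
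$$\mu \text{ is the image of the measure } c(y,dg)\,dg \text{ under } G\to G/T. \tag{4.4}$$

### 4.4. The eigenvalue

The bundle $\mathcal E_2$ depends only on $\Lambda$, so $p_2^*\Theta$ and its section $\theta$ come from $Y$. Choose a locally constant norm on this line bundle over the compact space $Y(F)$, and put
$$C_\varepsilon=\{w\in G:\|\theta(w)\|\ge\varepsilon\}.$$
These sets are compact and open, and they increase to $G$ as $\varepsilon\to0$.

They are all right invariant under a single open subgroup $J\subset G(\mathcal O_F)$. Indeed, by (4.2) and the irreducibility of the determinant, the pullback of $\theta$ to the variety of generators $w$ is $(\det w)^k$ times a nowhere vanishing section, for some $k\ge1$. Thus
$$\|\theta(w)\|=|\det w|^k\kappa(w),$$
where $\kappa$ is locally constant and homogeneous on $M_N(F)\setminus\{0\}$. The unit sphere of $M_N(F)$ is compact, so $\kappa$ is right invariant under an open subgroup of $\mathrm{GL}_N(\mathcal O_F)$. Let $J$ be its image in $G$.

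Put $B=\int_J\pi(jyj^{-1})\,dj$ and $c=c(y,dg)$. Write $dw$ for the measure $dg$. Corollary 3, together with (4.3), (4.4) and the right $J$-invariance of $C_\varepsilon$, gives
$$\Phi(h_Df)=c\lim_{\varepsilon\to0}\int_{C_\varepsilon}\pi(wyw^{-1})\,\pi(f)\,dw=c\lim_{\varepsilon\to0}\int_{C_\varepsilon}\pi(w)B\pi(w)^{-1}\pi(f)\,dw .$$

By (C), $B\in V\otimes\tilde V$ and $\operatorname{tr}B=\chi_\pi(y)$. Schur orthogonality says that, for such $B$,
$$\int_G\langle\tilde v,\pi(w)B\pi(w)^{-1}v\rangle\,dw=\frac{\operatorname{tr}B}{d_\pi(dg)}\,\langle\tilde v,v\rangle,$$
the integral being absolutely convergent by Cauchy–Schwarz. Hence
$$\eta_D(\pi)\,\pi(f)=\Phi(h_Df)=c(y,dg)\,\frac{\chi_\pi(y)}{d_\pi(dg)}\,\pi(f).$$
Choosing $f$ with $\pi(f)\ne0$ proves (2). ∎
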